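\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ip}{{\mathcal{I}'}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Luk}{{\L}ukasiewicz}

\begin{document}
\sloppy

\title{Van Benthem--Rosen Theorems for Fuzzy Description Logics:\\
A Classification of the Continuous T-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of van Benthem and Rosen identify the concepts of the description logic $\ALC$ with the first-order formulas that are invariant under bisimulation. We determine, for every continuous t-norm, whether such a theorem holds for fuzzy bisimulations. There are three cases. Under the \Luk{} semantics, the invariant formulas are exactly the concepts of a simple fragment of fuzzy $\ALC$, both over finite and over arbitrary interpretations. Under the product semantics, $\ALC$ is too weak, and we capture the invariant formulas over finite and over witnessed interpretations by concepts with values in $[0,\infty]$. Under every t-norm isomorphic to neither of these, including the G\"odel t-norm, the invariant formulas need unboundedly many variables, so no finite set of first-order concept constructors captures them. We also prove that the fuzzy van Benthem theorem of Wild, Schr\"oder, Pattinson and K\"onig for the Zadeh semantics holds without approximation, which answers a question of theirs, and that it holds over finite interpretations.
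\end{abstract}

\section{Introduction}

Description logics (DLs) describe objects through their attributes and their relations to other objects. Their expressive power is usually explained by three results on bisimulation. First, concepts are invariant under bisimulation. Second, in suitable interpretations, objects that no concept distinguishes are bisimilar. This is the Hennessy-Milner property. Third, every bisimulation-invariant first-order formula is equivalent to a concept. This was proved by van Benthem~\cite{vB}, and by Rosen~\cite{Rosen} for finite structures. The third result is the one which shows that the language has no missing constructors.

In fuzzy DLs, attributes and relations hold to degrees in $[0,1]$, and the semantics depends on a t-norm. Nguyen et al.~\cite{NHNNT} proved the first two results for a large class of fuzzy DLs under the G\"odel semantics. They named two further problems: to relate their invariance results to fuzzy first-order logic in the manner of van Benthem and of Lutz et al.~\cite{LPW}, and to treat the \Luk{} and product semantics. This paper solves the characterization problem for concepts under all continuous t-norms.

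\subsection{Research Problems and Our Results}

\subsubsection{The Invariant Fragment under a Continuous T-Norm}

A fuzzy first-order formula $\varphi(x)$ is \emph{invariant} if
\[ Z(a,a')\le(\varphi^\I(a)\Leftrightarrow\varphi^\Ip(a')) \]
for every fuzzy bisimulation $Z$ between interpretations $\I$ and $\Ip$. The problem is whether such a formula always has exactly the same values as some concept. Roles are fuzzy and, as in~\cite{NHNNT}, truth constants are allowed. The terms used below are defined in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:main}
Let $\otimes$ be a continuous t-norm. The following assertions hold over finite interpretations and over witnessed interpretations.
\begin{enumerate}
\item If $\otimes$ is isomorphic to the \Luk{} t-norm, then a formula is invariant iff it is equivalent to a concept of $\ALC^0$. This is the fragment of fuzzy $\ALC$ without strong conjunction in which every implication has a constant on one side.
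\item If $\otimes$ is isomorphic to the product t-norm, then (through the isomorphism) a formula is invariant iff it is equivalent to a truncated ratio concept. All invariant formulas can be written with two variables, but not all are equivalent to concepts of $\ALC$.
\item In all other cases, for every $k$ there is an invariant formula that is not equivalent to any formula with $k$ variables, even if arbitrary truth functions are allowed as connectives.
\end{enumerate}
Assertions~1 and~3 and the negative part of assertion~2 also hold over all interpretations. Thus, over each of the three classes, fuzzy $\ALC$ expresses all invariant formulas iff $\otimes$ is isomorphic to the \Luk{} t-norm.
\end{theorem}

The theorem combines Theorems~\ref{thm:luk}, \ref{thm:prod} and~\ref{thm:vars} with Proposition~\ref{prop:prod}. For the G\"odel semantics we also give a formula with a single quantifier that is invariant but is not expressible in any of the DLs of~\cite{NHNNT} (Proposition~\ref{prop:godel}).

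\subsubsection{An Exact Characterization under the Zadeh Semantics}

Wild et al.~\cite{WSPK} proved that first-order formulas under the Zadeh semantics that are non-expansive for behavioural distance can be \emph{approximated} by modal formulas. Whether approximation can be avoided is recorded as open in~\cite[Section~7]{WSPK2}. Theorem~\ref{thm:zadeh} shows that it can. The theorem needs only invariance under crisp bisimulations, and it also holds over finite interpretations.

\subsection{Related Work}

\'Ciri\'c et al.~\cite{Ciric} introduced fuzzy bisimulations for automata, and Fan~\cite{Fan} did so for G\"odel modal logics. We use the elementary conditions of~\cite{NHNNT} in the form given by Nguyen~\cite{Nguyen} for residuated lattices. The latter work proves invariance and Hennessy-Milner results, and the restriction on implication in $\ALC^0$ comes from there. Marti and Metcalfe~\cite{MM} classified the continuous t-norms with the Hennessy-Milner property for crisp frames. These works do not concern first-order expressive completeness.

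The closest work is~\cite{WSPK}, with its probabilistic and coalgebraic successors~\cite{WSPK2,WS}. On $[0,1]$, these give approximation theorems for first-order languages whose connectives are non-expansive. The \Luk{} connectives are not, and this case is singled out as problematic in~\cite{WSPK,WSPK2}. Gebhart et al.~\cite{GSW} recently proved uniform interpolation for the modal logic of~\cite{WSPK}. They pass from threshold statements to exact values, as we do. De Groot et al.~\cite{GMS} characterized the intuitionistic modal logic IK inside intuitionistic first-order logic, using a different notion of bisimulation.

We use two substantial published theorems. One is the classical van Benthem--Rosen theorem with Otto's depth bound~\cite{Otto}. The other is Rossman's lower bound for cliques in ordered graphs~\cite{Rossman}. Lemma~\ref{lem:segment} is the idea behind max-min representations of piecewise linear functions~\cite{Ovch}. Our counterexamples for the G\"odel semantics treat truth degrees as XPath treats data values~\cite{FFA}, and our use of Ramsey's theorem is familiar from constraint databases~\cite{BL}.

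\subsection{Motivations}

Bisimulations are used to minimize fuzzy interpretations and have been proposed as a basis for concept learning~\cite{NHNNT}. One therefore wants to know whether a first-order query that respects bisimulation can be replaced by a concept. The Hennessy-Milner property does not answer this, since it supplies a different concept for each pair of objects.

The classical proof first reduces the problem to trees of bounded height. It then uses the fact that these trees have finitely many bisimulation types. The first step carries over to fuzzy logic. The second fails, as there is a continuum of types. In~\cite{WSPK} finiteness is replaced by total boundedness, which yields approximation. We replace it by two facts. Invariance forces every linear piece of a formula to be a signed sum along one path of the tree (Lemma~\ref{lem:tame}). An invariant function with such pieces has a finite modal expression (Theorem~\ref{thm:trees}).

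\subsection{The Structure of the Paper}

Section~\ref{sec:prel} fixes the languages and reduces the problem to trees. Section~\ref{sec:trees} proves the definability theorem for weighted trees. Section~\ref{sec:pos} derives the three characterizations, and Section~\ref{sec:neg} gives the negative results. Section~\ref{sec:conc} concludes. Three longer proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

This section introduces the operators, the languages and the notion of invariance.

\subsection{Fuzzy Operators}

Let $\otimes$ be a continuous t-norm. Its residuum is defined by $p\otimes p'\le p''$ iff $p\le(p'\Rightarrow p'')$. We put $(p\Leftrightarrow p')=\min\{p\Rightarrow p',\,p'\Rightarrow p\}$. The G\"odel, \Luk{} and product t-norms are $\min\{p,p'\}$, $\max\{0,p+p'-1\}$ and $pp'$.

We need two standard facts~\cite{KMP}. If $\otimes$ has no idempotent in $(0,1)$, then an increasing bijection of $[0,1]$ transforms it into the \Luk{} or the product t-norm. If $\iota$ is idempotent, then $\iota\otimes p=\min\{\iota,p\}$ for all $p$. Since our languages contain all truth constants, results transfer along isomorphisms of t-norms.

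\subsection{Concepts and First-Order Formulas}

Fix finite non-empty sets of concept names $A$ and role names $r$. An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$ and functions $A^\I:\Delta^\I\to[0,1]$ and $r^\I:\Delta^\I\times\Delta^\I\to[0,1]$. The concepts of $\ALC$ are
\[ C::=p\mid A\mid C\sqcap C\mid C\sqcup C\mid C\otimes C\mid C\to C\mid\exists r.C\mid\forall r.C\qquad(p\in[0,1]). \]
The four connectives denote $\min$, $\max$, $\otimes$ and $\Rightarrow$, and
\[ (\exists r.C)^\I(x)=\sup_y\,(r^\I(x,y)\otimes C^\I(y)),\qquad
(\forall r.C)^\I(x)=\inf_y\,(r^\I(x,y)\Rightarrow C^\I(y)). \]
We write $\neg C$ for $C\to0$. The \emph{depth} of a concept is the nesting depth of $\exists$ and $\forall$. The fragment $\ALC^0$ omits the connective $\otimes$ and allows only the implications $p\to C$ and $C\to p$.

\emph{Formulas} are built from $p$, $A(x)$, $r(x,y)$ and crisp equality by $\wedge,\vee,\otimes,\to$ and the quantifiers, which denote suprema and infima. A language \emph{with arbitrary connectives} admits every function $[0,1]^n\to[0,1]$ as a connective. Two expressions are \emph{equivalent} over a class of interpretations if they have the same value at every element of every member.

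For the product semantics we also use \emph{ratio concepts}, which take values in $[0,\infty]$:
\[ E::=p\mid A\mid p'\cdot E\mid 1/E\mid E\sqcap E\mid\exists r.E\qquad(0\le p\le\infty,\ 0<p'\le\infty). \]
Here $(\exists r.E)^\I(x)=\sup_y r^\I(x,y)\cdot E^\I(y)$, with $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$. A \emph{truncated ratio concept} is an expression $\min\{1,E\}$.

\emph{Zadeh formulas} and \emph{Zadeh concepts}~\cite{WSPK} have rational constants, existential quantification, and the connectives $\min$, $p\mapsto1-p$ and $p\mapsto\max\{0,p-c\}$ for rational $c\in[0,1]$. For them, $(\exists r.C)^\I(x)=\sup_y\min\{r^\I(x,y),C^\I(y)\}$.

An interpretation is \emph{witnessed} (cf.~\cite{Hajek}) if all suprema and infima in the evaluation of formulas are attained. It is \emph{finitely valued} if all $A^\I$ and $r^\I$ have finite ranges, in which case it is witnessed. Throughout, $\KK$ is the class of finite, of witnessed or of all interpretations.

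\subsection{Fuzzy Bisimulations and the Reduction to Trees}

\begin{definition}[\cite{NHNNT,Nguyen}]
A function $Z:\Delta^\I\times\Delta^\Ip\to[0,1]$ is a \emph{fuzzy bisimulation} if, for all $x,x',A,r$,
\begin{align}
&Z(x,x')\le(A^\I(x)\Leftrightarrow A^\Ip(x')),\label{eq:atom}\\
&\forall y\,\exists y'\quad Z(x,x')\otimes r^\I(x,y)\le r^\Ip(x',y')\otimes Z(y,y'),\label{eq:forth}\\
&\forall y'\,\exists y\quad Z(x,x')\otimes r^\Ip(x',y')\le r^\I(x,y)\otimes Z(y,y').\label{eq:back}
\end{align}
It is \emph{crisp} if its values lie in $\{0,1\}$. A formula $\varphi(x)$ is \emph{invariant over $\KK$} if $Z(a,a')\le(\varphi^\I(a)\Leftrightarrow\varphi^\Ip(a'))$ for all fuzzy bisimulations $Z$ between members of $\KK$ and all $a,a'$. It is \emph{crisply invariant} if this holds for crisp~$Z$.
\end{definition}

Crisp bisimulations do not depend on the t-norm. A \emph{tree interpretation} is based on a finite rooted tree whose edges each carry one role name, and it has $r^\I(u,v)=0$ unless there is an $r$-edge from $u$ to its child $v$. On trees, expressions are evaluated at the root.

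\begin{lemma}\label{lem:local}
Consider the \Luk{} semantics, the Zadeh semantics, or the product semantics with $\KK$ the class of finite or of witnessed interpretations. Let $\varphi(x)$ have quantifier rank $q$ and be crisply invariant over $\KK$, and put $\ell=2^q-1$. Let $C$ be, respectively, a concept, a Zadeh concept or a truncated ratio concept, of depth at most $\ell$. If $C$ and $\varphi$ agree on all tree interpretations of height at most $\ell$, then they are equivalent over $\KK$.
\end{lemma}

The proof is in the Appendix.

\section{Modal Definability on Weighted Trees}\label{sec:trees}

In this section we treat the \Luk{} and product semantics together, in additive coordinates. In the first case let $V=[-1,0]$ and $h(x)=\max\{0,1+x\}$. In the second let $V=[-\infty,0]$ and $h(x)=\exp x$. The map $h:[-\infty,0]\to[0,1]$ turns addition into $\otimes$ and restricts to a bijection $V\to[0,1]$, whose inverse we denote by $g$.

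\subsection{Literals, Tame Functions and Terms}

A \emph{(weighted) tree} is a finite rooted tree in which each edge has a role name and a \emph{cost} in $[0,\infty)$, and each node $v$ has an \emph{attribute} $A(v)\in V$ for each $A$. It represents the tree interpretation with degrees $h(A(v))$ at nodes and $h(-c)$ on edges of cost $c$. Its \emph{shape} consists of the underlying tree, the role names and the set of attributes equal to $-\infty$. Its \emph{parameters} are the costs and the finite attributes. The trees of a given shape form a full-dimensional convex set in the space of parameters.

A \emph{branch} $z=(r,c,Y)$ is an $r$-edge of cost $c$ with a tree $Y$ below it. The branches of a tree are those at its root, and $S+z$ is $S$ with the additional branch $z$. A \emph{copy operation} adds or deletes, at any node, a branch $(r,c',Y)$ in the presence of another branch $(r,c,Y)$ at that node with $c\le c'$.

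The letter $K$, with or without decorations, denotes a finite set of reals with $K=-K$.

\begin{definition}
Let $v$ be a node reached from the root by edges of costs $c_1,\dots,c_j$, where $j\ge0$. A \emph{$K$-literal at $v$} is an affine function of the parameters of the form
\[ \varepsilon_1c_1+\dots+\varepsilon_jc_j+\alpha+k, \]
where $\varepsilon_i\in\{-1,1\}$, $k\in K$, and $\alpha$ is $0$ or $\pm A(v)$ for a finite attribute $A(v)$. A function $F$ from trees to $[-\infty,\infty]$ is \emph{$K$-tame} if, on each shape, either it is an infinite constant, or it is continuous and at every point equals some $K$-literal.
\end{definition}

Every edge of the path must occur in a literal. Literals are closed under negation. The literals of a branch $(r,c,Y)$ are the \emph{existential} ones $L-c$ and the \emph{universal} ones $L+c$, where $L$ is a literal of $Y$.

\emph{Terms} denote functions from trees to $[-\infty,\infty]$. The atomic terms are the constants in $[-\infty,\infty]$, the terms $\pm A+k$ with $k\in\RR$, and the terms $\pm N_A$. Here $A$ denotes the attribute at the root, and $N_A$ is $\infty$ if this attribute is $-\infty$ and is $-\infty$ otherwise. Terms are closed under finite minima and maxima and under
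\[ (\Diamond_rf)(T)=\max_{(r,c,Y)}(f(Y)-c),\qquad(\Box_rf)(T)=\min_{(r,c,Y)}(f(Y)+c), \]
where the extrema range over the $r$-branches of $T$, $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. By induction, a term whose real constants lie in $K$ is $K$-tame. The aim of this section is the following converse.

\begin{theorem}\label{thm:trees}
Let $F$ be $K$-tame and unchanged by copy operations. For every $d$, some term of depth at most $d$ agrees with $F$ on all trees of height at most $d$.
\end{theorem}

\subsection{Moves between Trees with Thresholds}

A \emph{position} is a pair $(T,s)$ of a tree and a real \emph{threshold}. A literal is \emph{true} there if its value is at least $s$. A sufficiently small decrease of $s$ does not change which $K$-literals are true. There are two kinds of \emph{move} from $(S,s)$ to $(T,t)$.
\begin{itemize}
\item In a \emph{monotone move}, $S$ and $T$ have the same shape, and every $K$-literal true in $(S,s)$ is true in $(T,t)$.
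\item In a \emph{copy move}, $s=t$ and $T$ arises from $S$ by a copy operation.
\end{itemize}
We write $(S,s)\preceq_K(T,t)$ if a finite sequence of moves leads from $(S,s)$ to $(T,t)$. We write $\approx_K$ if this holds in both directions.

\begin{lemma}\label{lem:segment}
Let $f:[0,1]\to\RR$ be continuous and at every point equal to one of finitely many affine functions $l$, none of which satisfies $l(0)\ge0>l(1)$. If $f(0)\ge0$, then $f(1)\ge0$. Consequently, for $K$-tame $F$, monotone moves preserve the property $F(T)\ge s$ of a position $(T,s)$.
\end{lemma}

\begin{proof}
Suppose $f(0)\ge0>f(1)$, and let $\mu$ be the last zero of $f$. Some $l$ agrees with $f$ on a sequence strictly decreasing to $\mu$. Then $l(\mu)=0$ and $l$ has negative slope, so $l(0)\ge0>l(1)$, a contradiction. For the consequence, apply this to $F(T)-s$ along the segment joining the two positions.
\end{proof}

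The next lemma lets us lower a threshold by an amount that does not depend on the size of the tree.

\begin{lemma}\label{lem:crit}
For all $d$ and $K$ there is a finite set $\Cr(d,K)\subset\RR$ with the following property. Let $T$ have height at most $d$, and let $s'<s$ with $[s',s)\cap\Cr(d,K)=\emptyset$. Then there is a tree $T'$ of the same shape such that $(T',s')$ and $(T,s)$ have the same true $K$-literals.
\end{lemma}

\begin{proof}
Define the \emph{type} of a node $v$ of $(T,s)$ from the leaves upward. It consists of the role name of the incoming edge, the set of $A$ with $A(v)=-\infty$, the set of tuples $(\varepsilon_1,\dots,\varepsilon_j,\alpha,k)$ that give true literals at $v$, and the set of types of the children. The number of types is bounded in terms of $d$ and $K$. Going down from the root, keep one child of each type at each node. The resulting tree $T_0$ has at most $N$ nodes, where $N$ depends only on $d$ and $K$. Again going down from the root, we obtain a map $\pi$ from the nodes of $T$ to those of $T_0$ that preserves the root, the parent relation and types.

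Fix a shape with at most $N$ nodes and a set of its literals. The positions in which exactly these literals are true form a convex set, so their thresholds form an interval $J$. This interval has no least element. Let $\Cr(d,K)$ consist of the finite infima of these finitely many intervals.

For the interval $J$ belonging to $(T_0,s)$ we have $\inf J<s$. Hence $\inf J<s'$ and $s'\in J$. Choose $T_0'$ such that $(T_0',s')$ has the same shape and true literals as $(T_0,s)$. Let $T'$ be obtained by pulling the parameters of $T_0'$ back along $\pi$. Since a literal at $v$ involves only the path to $v$, the tree $T'$ is as required.
\end{proof}

For a branch $(r,c,Y)$ at threshold $s$, the existential literals test $Y$ at threshold $s+c$, and the universal ones test it at threshold $s-c$. A tame function could conceivably combine the two tests on the same branch, which no term does. The following lemma separates them.

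\begin{lemma}\label{lem:branch}
For all $d$ and $K$ there is $K'$ with the following properties. Let $z=(r,c,Y)$ and $z'=(r,c',Y')$, and let $S+z+z'$ have height at most $d$.
\begin{enumerate}
\item If $(Y,s+c)\preceq_{K'}(Y',s+c')$, then $(S+z+z',s)\preceq_K(S+z',s)$.
\item If $(Y,s-c)\preceq_{K'}(Y',s-c')$, then $(S+z,s)\preceq_K(S+z+z',s)$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix.

\subsection{The Definability Theorem}

\begin{lemma}\label{lem:gamma}
For all $d$ and $K$ there is a finite set $\Gamma$ of terms of depth at most $d$ with the following property. Let $S$ and $T$ have height at most $d$. If $f(S)\ge s$ implies $f(T)\ge t$ for all $f\in\Gamma$, then $(S,s)\preceq_K(T,t)$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $K$ simultaneously. For $d=0$, take the terms $k$, $\pm A+k$ and $\pm N_A$ with $k\in K$. The hypothesis then gives a monotone move.

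Let $d>0$. Take $K'$ from Lemma~\ref{lem:branch}, and let $\Gamma'$ be the set for $d-1$ and $K'$. Let $\Gamma_0$ consist of the above atomic terms and all terms $\Diamond_r\min\Lambda$ and $\Box_r\max\Lambda$ with $\Lambda\subseteq\Gamma'$. Assume the hypothesis for $\Gamma_0$. We first match branches.
\begin{itemize}
\item[(a)] Let $(r,c,Y)$ be a branch of $S$, and put $\Lambda=\{f\in\Gamma'\mid f(Y)\ge s+c\}$. The term $\Diamond_r\min\Lambda$ is at least $s$ on $S$, hence at least $t$ on $T$. So $T$ has a branch $(r,c',Y')$ with $f(Y')\ge t+c'$ for all $f\in\Lambda$. By induction, $(Y,s+c)\preceq_{K'}(Y',t+c')$.
\item[(b)] Let $(r,c',Y')$ be a branch of $T$, and put $\Lambda=\{f\in\Gamma'\mid f(Y')<t-c'\}$. The term $\Box_r\max\Lambda$ is below $t$ on $T$, hence below $s$ on $S$. So $S$ has a branch $(r,c,Y)$ with $f(Y)<s-c$ for all $f\in\Lambda$. By induction, $(Y,s-c)\preceq_{K'}(Y',t-c')$.
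\end{itemize}

\emph{Case $s\ge t$.} Put $\delta=s-t$. Let $S^\delta$ and $T^\delta$ be the families of branches of $S$ and of $T$ with their top costs raised by $\delta$. We claim that
\[ (S,s)\preceq_K(S+T^\delta,s)\preceq_K(T+S^\delta,t)\preceq_K(T,t). \]
The first step adds the branches of $T^\delta$ one at a time. It is justified by (b) and Lemma~\ref{lem:branch}(2), as $s-(c'+\delta)=t-c'$. The last step deletes the branches of $S^\delta$ by (a) and Lemma~\ref{lem:branch}(1), as $t+(c+\delta)=s+c$. The middle step is a single monotone move. Indeed, the atomic terms take care of the root, and for every other literal the difference between its value and the threshold increases by $0$ or $2\delta$.

\emph{Case $s<t$.} Choose $K^*\supseteq K$ containing all real constants in $\Gamma_0$. Define $\Gamma$ as $\Gamma_0$ together with the constants in $\Cr(d,K^*)$. The hypothesis for these constants says that none of them lies in $[s,t)$. By Lemma~\ref{lem:crit}, some position $(T',s)$ has the same shape and true $K^*$-literals as $(T,t)$. By Lemma~\ref{lem:segment}, $f(T)\ge t$ implies $f(T')\ge s$ for $f\in\Gamma_0$. The first case now gives $(S,s)\preceq_K(T',s)\preceq_K(T,t)$.
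\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $\Gamma$ from Lemma~\ref{lem:gamma}. Let $\mathcal L$ be the finite family of all sets $\{f\in\Gamma\mid f(S)\ge s\}$, where $(S,s)$ is a position of height at most $d$ with $F(S)\ge s$. Put $f_0=\max_{\Lambda\in\mathcal L}\min\Lambda$. Let $T$ have height at most $d$ and let $t\in\RR$. If $F(T)\ge t$, then $f_0(T)\ge t$ by definition. If $f_0(T)\ge t$, then $(S,s)\preceq_K(T,t)$ for some position with $F(S)\ge s$, and $F(T)\ge t$ by Lemma~\ref{lem:segment}. Hence $F(T)=f_0(T)$.
\end{proof}

\section{Characterization Results}\label{sec:pos}

In this section we prove the positive results. The link between formulas and Theorem~\ref{thm:trees} is the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:tame}
Under the \Luk{} or the product semantics, let $\varphi(x)$ be invariant over finite interpretations. Then $F(T)=g(\varphi(T))$ is unchanged by copy operations and is $K$-tame for some $K$.
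\end{lemma}

\subsection{The \Luk{} Semantics}

Terms take values outside $[0,1]$, so they must still be converted into concepts. A \emph{shifted concept} is a function $C+m$ on trees, where $C$ is a concept of $\ALC^0$ and $m\in\RR$. Write $[x]=\min\{1,\max\{0,x\}\}$.

\begin{lemma}\label{lem:shift}
Shifted concepts are closed under negation $G\mapsto-G$, addition of constants, $\min$ and $\max$. If $G$ is a shifted concept, then $[G]$ is a concept. None of these operations increases depth. Moreover, $G$ attains a maximum on trees. The same holds for Zadeh concepts with rational shifts, and then the maximum is rational.
\end{lemma}

\begin{proof}
Both languages express $1-C$ and $[C+m]$. In $\ALC^0$, use $(1-m)\to C$ for $0\le m\le1$, and duality for negative $m$. The closure claims follow from
\[ -(C+m)=(1-C)-1-m,\qquad\max\{C+m,C'+m'\}=\max\{C,[C'+m'-m]\}+m\quad(m\ge m'). \]
Keeping only children that witness quantified subconcepts, we can prune any tree to a size bounded in terms of $C$ without changing the value of $C$. Thus we maximize continuous piecewise affine functions of the degrees over finitely many cubes. In the Zadeh case their coefficients are rational.
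\end{proof}

\begin{theorem}\label{thm:luk}
Under the \Luk{} semantics, a formula $\varphi(x)$ of quantifier rank $q$ is invariant over $\KK$ iff it is equivalent over $\KK$ to a concept of $\ALC^0$. The concept can be chosen of depth at most $2^q-1$.
\end{theorem}

\begin{proof}
Concepts of $\ALC^0$ are invariant over all interpretations, by induction (cf.~\cite{Nguyen}). The connectives are non-expansive, and $\forall r.C$ is equivalent to $\neg\exists r.\neg C$. For $\exists r.C$, given $y$, condition~\eqref{eq:forth} provides $y'$ with
\begin{equation}\label{eq:sound}
Z(x,x')\otimes r^\I(x,y)\otimes C^\I(y)\le r^\Ip(x',y')\otimes Z(y,y')\otimes C^\I(y)\le(\exists r.C)^\Ip(x').
\end{equation}
Take the supremum over $y$, and argue symmetrically with~\eqref{eq:back}.

Conversely, let $\varphi$ be invariant and put $\ell=2^q-1$. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:trees}, there is a term $f_0$ of depth at most $\ell$ with $\varphi=f_0+1$ on trees of height at most $\ell$.

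For a shifted concept $G$ with maximum $M$, define
\[ (D_rG)(T)=\max\Bigl\{M-1,\ \max_{(r,c,Y)}(G(Y)-c)\Bigr\}. \]
The values of $G$ lie in $[M-1,M]$. Hence $D_rG=(\exists r.[G-M+1])+M-1$ is a shifted concept. Put also $D_r(\pm\infty)=\pm\infty$. We translate each term $f$ into a shifted concept or infinite constant $f^*$. Atomic terms already have this form, as no attribute is $-\infty$. The translation commutes with $\min$ and $\max$, and
\[ (\Diamond_rf)^*=D_rf^*,\qquad(\Box_rf)^*=-D_r(-f^*). \]

Let $W$ be a finite set of trees that contains a maximizer and a minimizer of $f^*$ for each subterm $f$ of $f_0$. Let $\pad_0(T)$ be the root of $T$ alone. Obtain $\pad_{j+1}(T)$ from $T$ by replacing each branch $(r,c,Y)$ with $(r,c,\pad_j(Y))$ and adding the branches $(r,1,\pad_j(X))$ for all $r$ and all $X\in W$. By induction on subterms,
\[ f(\pad_j(T))=f^*(T)\quad\text{for all $T$, whenever $f$ has depth at most $j$,} \]
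because the added branches contribute exactly the value $M-1$ in the definition of $D_r$.

Edges of cost $1$ have degree $0$. So if $T$ has height at most $\ell$, its inclusion in $\pad_\ell(T)$ is a crisp bisimulation. Since $\pad_\ell(T)$ also has height at most $\ell$, we get $\varphi(T)=\varphi(\pad_\ell(T))=f_0^*(T)+1$. Now apply Lemma~\ref{lem:local} to the concept $[f_0^*+1]$.
\end{proof}

\subsection{The Product Semantics}

\begin{theorem}\label{thm:prod}
Consider the product semantics, and let $\KK$ be the class of finite or of witnessed interpretations. A formula $\varphi(x)$ is invariant over $\KK$ iff it is equivalent over $\KK$ to a truncated ratio concept. Every truncated ratio concept is equivalent to a formula with two variables.
\end{theorem}

\begin{proof}
Every ratio concept $E$ satisfies $Z(x,x')\cdot E^\I(x)\le E^\Ip(x')$ and the symmetric inequality. In the induction, reciprocals exchange the two inequalities, and $\exists r.E$ is handled as in~\eqref{eq:sound}. Hence $\min\{1,E\}$ is invariant.

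For every term $f$, the function $\exp f$ is given on trees by a ratio concept of the same depth. Indeed, $-N_A$ corresponds to $\infty\cdot A$, $\Diamond_r$ corresponds to $\exists r$, and the duals are obtained with reciprocals. The converse thus follows from Lemma~\ref{lem:tame}, Theorem~\ref{thm:trees} and Lemma~\ref{lem:local}.

Finally, we define two-variable formulas $E^+$ and $E^-$ with the values $\min\{1,E\}$ and $\min\{1,1/E\}$. Constants, concept names, reciprocals and $\sqcap$ are immediate. For $0<p\le1$, put
\begin{align*}
(p\cdot E)^+&=E^-\to(p\otimes E^+),&(p\cdot E)^-&=(p\otimes E^+)\to E^-,\\
(\infty\cdot E)^+&=\neg\neg E^+,&(\infty\cdot E)^-&=\neg E^+.
\end{align*}
Finite factors $p>1$ reduce to this case by reciprocals. Lastly, put
\begin{align*}
(\exists r.E)^+(x)&=\exists y\,\bigl(\neg\neg r(x,y)\wedge(E^-(y)\to(r(x,y)\otimes E^+(y)))\bigr),\\
(\exists r.E)^-(x)&=\forall y\,\bigl((r(x,y)\otimes E^+(y))\to E^-(y)\bigr).\qedhere
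\end{align*}
\end{proof}

\subsection{The Zadeh Semantics}

Zadeh concepts are non-expansive for the behavioural distance of~\cite{WSPK}, and crisply bisimilar elements have distance $0$. Thus non-expansiveness lies between the two conditions of the next theorem, and is therefore equivalent to both.

\begin{theorem}\label{thm:zadeh}
Let $\KK$ be the class of finite or of all interpretations. A Zadeh formula $\varphi(x)$ of quantifier rank $q$ is crisply invariant over $\KK$ iff it is equivalent over $\KK$ to a Zadeh concept. The concept can be chosen of depth at most $2^q-1$.
\end{theorem}

\begin{proof}
Only the forward direction needs proof. Here we work with tree interpretations directly. A branch is $(r,w,Y)$, where $w$ is the degree of its top edge, and a shape records only the tree and the role names. By induction on $\varphi$, there is $K\subset\mathbb Q$ with $1,2\in K$ such that, on every shape, $\varphi$ is continuous and everywhere equal to a \emph{simple form}. By this we mean $k$ or $\pm p+k$, where $k\in K$ and $p$ is one of the degrees in the tree.

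\emph{Claim.} For each $d$ there is a finite set $\Gamma_d$ of shifted Zadeh concepts of depth at most $d$ with the following property. Let $S,T$ have height at most $d$, let $s,t\in[0,1]$, and let $G(S)\ge s$ imply $G(T)\ge t$ for all $G\in\Gamma_d$. Then $S$ and $T$ are crisply bisimilar, at the roots, to trees $S'$ and $T'$ of a common shape such that every simple form that is at least $s$ on $S'$ is at least $t$ on $T'$.

Let $\Gamma_0$ consist of all $(k+k')/2$ and $\pm A+k$ with $k,k'\in K$. This settles $d=0$. For $d>0$, $k\in K$ and $\emptyset\ne\Lambda\subseteq\Gamma_{d-1}$, let $M$ be the maximum of the function $\min\Lambda$. Put $G_{r,k,\Lambda}=M$ if $M<k$, and $G_{r,k,\Lambda}=(\exists r.[\min\Lambda-k])+k$ otherwise. Let $\Gamma_d$ consist of $\Gamma_0$ and all $\pm G_{r,k,\Lambda}$.

Attach to the roots of $S$ and $T$, for all $r$ and $\Lambda$, an $r$-edge of degree $0$ to a maximizer of $\min\Lambda$ of height at most $d-1$. This preserves crisp bisimilarity. On the resulting trees,
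\[ G_{r,k,\Lambda}=\max_{(r,w,Y)}\min\{w+k,(\min\Lambda)(Y)\}. \]
We now pair branches.
\begin{itemize}
\item Let $(r,w,Y)$ be a branch of $S$. Let $k\in K$ be least with $w+k\ge s$, and let $\Lambda=\{G\in\Gamma_{d-1}\mid G(Y)\ge s\}$. Using $G_{r,k,\Lambda}$, we find a branch $(r,w',Y')$ of $T$ with $w'+k\ge t$ such that the inductive hypothesis applies to $Y,Y'$. Put $w''=\max\{0,t-k\}\le w'$. If $-w+k'\ge s$ with $k'\in K$, then $k'$ and $(k+k')/2$ are at least $s$, hence at least $t$, and so $-w''+k'\ge t$. Pair $(r,w,Y)$ with $(r,w'',Y')$.
\item Let $(r,w',Y')$ be a branch of $T$. Let $k\in K$ be greatest with $-w'+k<t$, and let $\Lambda=\{G\in\Gamma_{d-1}\mid G(Y')<t\}$. Using $-G_{r,-k,-\Lambda}$, we find a branch $(r,w,Y)$ of $S$ with $-w+k<s$ such that the inductive hypothesis applies to $Y,Y'$. If $w'+k'<t$ with $k'\in K$, then $k'$ and $(k+k')/2$ are below $t$, hence below $s$, and so $\max\{0,k-s\}<s-k'$. Thus some $w''\in[0,w]$ satisfies $-w''+k<s$ and $w''+k'<s$ for all these $k'$. Pair $(r,w'',Y)$ with $(r,w',Y')$.
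\end{itemize}
Give $S'$ and $T'$ the roots of $S$ and $T$ and one branch for each pair, with subtrees supplied by induction. Every original branch is represented with its own degree, and all other branches are copies with no larger degree. This proves the claim.

Put $\ell=2^q-1$. For $S$ of height at most $\ell$, let $\Lambda_S=\{G\in\Gamma_\ell\mid G(S)\ge\varphi(S)\}$, and note that $1\in\Lambda_S$. The claim, crisp invariance and Lemma~\ref{lem:segment} give $\min\Lambda_S\le\varphi$ on trees of height at most $\ell$, with equality at $S$. So on these trees $\varphi$ equals $[\max_S\min\Lambda_S]$. There are finitely many sets $\Lambda_S$, so this is a Zadeh concept. Apply Lemma~\ref{lem:local}.
\end{proof}

\section{Separating the Expressive Powers of Concepts and Invariant Formulas}\label{sec:neg}

The formulas in this section are invariant over all interpretations, and the inexpressibility proofs use only finite ones. The results therefore hold for each choice of $\KK$. Names other than $A$ and $r$ are interpreted by $0$.

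\subsection{The Product Semantics}

\begin{proposition}\label{prop:prod}
Under the product semantics, the formula $\varphi(x)=\exists y\,(\neg\neg r(x,y)\wedge(A(y)\to r(x,y)))$ is invariant. It is not equivalent to any concept of $\ALC$, even with arbitrary connectives.
\end{proposition}

\begin{proof}
The formula equals $\min\{1,\exists r.(1/A)\}$, so it is invariant. Let $C$ be a concept. For each subconcept $D$, let $f_D(a)$ be its value at a leaf where $A$ has degree $a$. Choose $a_n\to0$ in $(0,1]$ such that each sequence $f_D(a_n)/a_n$ has a limit $\lambda_D\in[0,\infty]$. Choose $\rho\in(0,1/2)$ with $2\rho$ below every positive $\lambda_D$.

Let $T_N$ be the tree with leaves $y_1,\dots,y_N$, where $y_n$ has $A$-degree $a_n$ and is attached to the root by an $r$-edge of degree $\rho a_n$. Let $T_{N,m}$ have one more leaf, with $A$-degree $a_m$ and edge degree $2\rho a_m$. Then $\varphi(T_N)=\rho$ and $\varphi(T_{N,m})=2\rho$.

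For each $D$ with some $f_D(a_n)>0$, fix such an index $n_D$. Choose $m$ so large that $2a_m\le a_{n_D}f_D(a_{n_D})$ for these $D$, and $f_D(a_m)\ge2\rho a_m$ whenever $\lambda_D>0$. Then choose $N$ above $m$ and all $n_D$ such that $f_D(a_N)/a_N\le f_D(a_m)/(2a_m)$ whenever $\lambda_D=0<f_D(a_m)$.

The extra leaf does not affect $\exists r.D$, because its contribution is $0$ or at most that of $y_{n_D}$. It does not affect $\forall r.D$ either. Its contribution is $1$ if $\lambda_D>0$, equals that of $y_m$ if $f_D(a_m)=0$, and is at least that of $y_N$ otherwise. Hence $C(T_N)=C(T_{N,m})$.
\end{proof}

\subsection{The G\"odel Semantics and the Remaining T-Norms}

The richest language of~\cite{NHNNT} extends G\"odel $\ALC$ with regular role expressions, inverse roles, the universal role, nominals, local reflexivity, number restrictions and involutive negation. Every fuzzy or crisp bisimulation considered there satisfies \eqref{eq:atom}--\eqref{eq:back}. The next proposition thus refutes the van Benthem property for all the logics of that paper. We write $\leftrightarrow$ for the definable connective that denotes $\Leftrightarrow$.

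\begin{proposition}\label{prop:godel}
Under the G\"odel semantics, the formula $\varphi(x)=\exists y\,(r(x,y)\wedge(A(x)\leftrightarrow A(y)))$ is invariant. It is not equivalent to any concept of the languages of~\cite{NHNNT}.
\end{proposition}

\begin{proof}
Given $x,x',y$, let $p$ be the minimum of $Z(x,x')$, $r^\I(x,y)$ and $A^\I(x)\Leftrightarrow A^\I(y)$. By~\eqref{eq:forth}, some $y'$ has $r^\Ip(x',y')\ge p$ and $Z(y,y')\ge p$. By~\eqref{eq:atom} and transitivity of $\Leftrightarrow$, also $(A^\Ip(x')\Leftrightarrow A^\Ip(y'))\ge p$. Invariance follows by taking suprema and by symmetry.

Consider the interpretation with \emph{sinks} $j\in B=\{1,\dots,n\}$, \emph{sources} $(i,X)$ for $i\in B$ and $X\subseteq B$, and one isolated element that interprets all individual names. Let $A$ have degree $j/(n+1)$ at $j$ and $i/(n+1)$ at $(i,X)$. Let $r$ be the crisp relation that links $(i,X)$ to the members of $X$. Then $\varphi$ is $1$ at $u_i=(i,B)$ and is less than $1$ at $u_i'=(i,B\setminus\{i\})$.

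Given a concept $C$, we choose a set $W$ of sinks. Subconcepts include those inside tests.
\begin{itemize}
\item For each number restriction with bound $m$ and qualifier $D$ (possibly $1$), include $m$ sinks with the largest values of $D$.
\item For each subconcept $\exists R.D$ or $\forall R.D$, push inverses down to role names and fix a finite automaton for $R$. Let $R_\sigma$ be the role accepted from the state $\sigma$. For each $\sigma$, include a sink maximizing $\exists R_\sigma.D$ and a sink minimizing $\forall R_\sigma.D$.
\end{itemize}
The size of $W$ is bounded independently of $n$. So for large $n$ there is $i\in B\setminus W$.

By induction, all subconcepts agree at $u_i$ and $u_i'$. Only $\exists R.D$ and $\forall R.D$ need comment. A path from a source begins with tests, which agree by induction. It then stops, or uses the universal role, or follows $r$ to a sink. The first two options contribute equally at $u_i$ and $u_i'$. For the third, an optimal sink for every state lies in $W$, and so is available from both. Thus $C$ is not equivalent to $\varphi$.
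\end{proof}

One might try to add this formula as a new constructor. The next theorem shows that no finite number of such additions is enough. Indeed, suppose that a DL has finitely many constructors, each defined by a formula in which the argument concepts occur as unary predicates. By reusing variables, all its concepts translate into formulas with a fixed number of variables.

\begin{theorem}\label{thm:vars}
Let $\otimes$ have an idempotent $\iota\in(0,1)$. For every $k$ there is an invariant formula that is not equivalent over finite interpretations to any formula with $k$ variables and arbitrary connectives.
\end{theorem}

\begin{proof}
Let $\mathit{eq}(y,z)=\iota\vee((A(y)\wedge\iota)\leftrightarrow(A(z)\wedge\iota))$. If $p<p'\le\iota$, then $\iota\otimes p'=p'>p$, so $(p'\Rightarrow p)<\iota$. Thus $\mathit{eq}(y,z)$ is $1$ if $\min\{A(y),\iota\}=\min\{A(z),\iota\}$, and is $\iota$ otherwise. For $m\ge2$ put
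\[ \varphi_m(x)=\iota\vee\exists y_1\cdots\exists y_m\,\exists(z_{ij})_{i\ne j}\ \bigwedge_{i\ne j}\bigl(r(x,y_i)\otimes r(y_i,z_{ij})\otimes\mathit{eq}(z_{ij},y_j)\bigr). \]

\emph{Invariance.} Choose elements $y_i,z_{ij}$ of $\I$, let $p$ be the value of the conjunction, and put $p^*=Z(x,x')\otimes p$. By continuity of $\otimes$ and symmetry, it suffices to show $p^*\le\varphi_m^\Ip(x')$. We may assume $p^*>\iota$, so that all $\mathit{eq}(z_{ij},y_j)$ equal $1$. Applying~\eqref{eq:forth} first to the $y_i$ and then to the $z_{ij}$, we obtain $y_i',z_{ij}'$ with
\[ p^*\le r^\Ip(x',y_i')\otimes Z(y_i,y_i')\otimes r^\I(y_i,z_{ij})\le r^\Ip(x',y_i')\otimes r^\Ip(y_i',z_{ij}')\otimes Z(z_{ij},z_{ij}'). \]
All values of $Z$ displayed here exceed $\iota$. By~\eqref{eq:atom}, $Z(u,u')\ge\iota$ implies $\min\{A^\I(u),\iota\}=\min\{A^\Ip(u'),\iota\}$. Hence all $\mathit{eq}(z_{ij}',y_j')$ equal $1$, and $p^*\le\varphi_m^\Ip(x')$.

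\emph{Inexpressibility.} Rossman~\cite{Rossman} proved that for every $k'$ there is $m\ge2$ such that no classical first-order sentence with $k'$ variables defines the existence of an $(m+1)$-clique on finite ordered graphs. Take $m$ for $k'=k+3$. Suppose that $\varphi_m$ is equivalent to a formula $\psi$ with variables $x_1,\dots,x_k$.

Given $0<a_1<a_2<\dots<\iota$, view a simple graph on $\{1,\dots,n\}$ as an interpretation in which $r$ is adjacency and $A(u)=a_u$. Then $\psi$ has value $1$ exactly at the vertices of $(m+1)$-cliques.

For a subformula $\theta$ of $\psi$, erase the quantifiers and replace the occurrences of non-constant atoms by distinct real variables. This gives a function $f_\theta$. For each assignment $\bar x$ we define a tuple $w_\theta(\bar x)$ over $\{0,1,a_1,a_2,\dots\}$ with $\theta(\bar x)=f_\theta(w_\theta(\bar x))$. For a non-constant atom, take its value. For a connective, concatenate the tuples of the arguments. For a quantifier, take the tuple of the body at the least vertex where the extremum is attained.

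The \emph{pattern} of a tuple records the order relations among its entries and which entries are $0$ or $1$. By Ramsey's theorem, we can pass to a subsequence of $(a_u)$ such that, for every $\theta$, the truth of $f_\theta(w)\le f_\theta(w')$ depends only on the pattern of the concatenation $ww'$, and the truth of $f_\theta(w)=1$ depends only on the pattern of $w$.

By induction on $\theta$, we construct classical formulas over ordered graphs which say that the $i$-th entry of $w_\theta(\bar x)$ is $0$, is $1$, or is $a_u$. They use only the variables $x_1,\dots,x_k,y,u,v$. Atoms and connectives are immediate. Suppose that $\theta$ quantifies $x_j$ in $\theta'$. The pattern of $w_{\theta'}(\bar x)\,w_{\theta'}(\bar x[y/x_j])$ is determined by statements about at most two entries at a time. These can be expressed by quantifying $u$ and $v$ and using the formulas for $\theta'$ with their variables permuted. Hence we can compare $\theta'(\bar x)$ with $\theta'(\bar x[y/x_j])$. Quantifying $y$, we can say that $x_j$ is the least optimal vertex. Quantifying $x_j$ then gives the formulas for $\theta$.

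It follows that the pattern of $w_\psi$, and so the statement that $\psi$ has value $1$ at some vertex, is expressible with $k+3$ variables. This contradicts the choice of $m$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Up to isomorphism, the \Luk{} t-norm is the only continuous t-norm for which fuzzy $\ALC$ expresses every first-order formula invariant under fuzzy bisimulations. Under the product semantics, expressive completeness is restored by allowing intermediate values above $1$. Under the G\"odel semantics, and under all remaining t-norms, no finite set of first-order constructors restores it. In particular, the Hennessy-Milner property established in~\cite{NHNNT} is not accompanied by a van Benthem theorem for the same bisimulations. Under the Zadeh semantics, the known approximation theorem holds exactly.

Our positive results concern concepts over role names. We leave open their extension to inverse roles, the universal role and TBoxes, the product case over non-witnessed interpretations, and the size of the equivalent concepts.

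\appendix
\section{Proofs}

This appendix contains the proofs of Lemmas~\ref{lem:local}, \ref{lem:branch} and~\ref{lem:tame}.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:local}}]
We use the following form of the classical theorem~\cite{Otto}. If a classical first-order formula of quantifier rank $q$ is invariant under bisimulation on all (resp.\ finite) Kripke structures, then it is equivalent on them to a modal formula of depth at most $2^q-1$.

First let $\I\in\KK$ be finitely valued, with $P$ its set of positive degrees, and let $a\in\Delta^\I$. Consider classical structures with predicates $A_p$ and $r_p$ for $p\in P$. Each of them encodes a finitely valued interpretation, in which the degree of an atom is the largest $p$ whose predicate holds, or $0$ if there is none. Classical bisimulations are crisp bisimulations between the encoded interpretations.

On these interpretations each subformula has a fixed finite set of possible values. By induction, the statement that it has a given value is a classical formula of the same quantifier rank. For example, $\exists y\,\theta$ has value $p$ iff $\theta$ has value $p$ for some $y$ and a larger value for no $y$. The statement ``$\varphi(x)$ has value $\varphi^\I(a)$'' is invariant under bisimulation, on finite structures if $\KK$ is the class of finite interpretations and on all structures otherwise. So it is modal of depth at most $\ell$.

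An encoding of $(\I,a)$ is $\ell$-bisimilar to a finite tree of height at most $\ell$ with one relation on each edge. Let $T$ be the tree interpretation encoded by it. Then $\varphi^\I(a)=\varphi(T)$. By induction on concepts, $\ell$-bisimilarity also gives $C^\I(a)=C(T)$. Thus $\varphi$ and $C$ agree on $\I$.

The general case follows by rounding. Under the \Luk{} and Zadeh semantics, round all degrees to multiples of $1/n$. All connectives are Lipschitz, and suprema and infima are non-expansive. So $\varphi$ and $C$ change by $O(1/n)$, and we let $n\to\infty$.

Under the product semantics, let $\I$ be witnessed. The infima in $\forall x\,(A(x)\vee\neg A(x))$ and $\forall x\forall y\,(r(x,y)\vee\neg r(x,y))$ are attained, so the positive degrees of $\I$ are bounded away from $0$. Rounding their logarithms to multiples of $1/n$ therefore gives a finitely valued interpretation. By induction, the values $0$ and $\infty$ of formulas and ratio concepts are preserved, and the logarithms of all other values change by $O(1/n)$. Again let $n\to\infty$.
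\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:branch}}]
\emph{Step 1: redundant branches.} For arbitrary branches $b,b'$, write $b\sqsubseteq_sb'$ if
\[ (U+b+b',s)\approx_K(U+b',s)\quad\text{for every tree $U$.} \]
This relation is transitive. Indeed, if $b\sqsubseteq_sb'\sqsubseteq_sb''$, then in $U+b+b''$ we can add $b'$, delete $b$ and delete $b'$. At most two reversible moves show that $b\sqsubseteq_sb'$ in each of these cases:
\begin{itemize}
\item $b$ and $b'$ have the same shape and the same true literals at $s$;
\item $b$ is $b'$ with a higher top cost;
\item $b$ arises from $b'$ by a copy operation inside its subtree.
\end{itemize}

\emph{Step 2: a criterion for redundancy.} Let $b,b'$ have the same shape. Suppose that, at threshold $s$, every existential literal true in $b$ is true in $b'$, and every universal literal true in $b'$ is true in $b$. We show that $b\sqsubseteq_sb'$.

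Given $U$, lower $s$ slightly, and then raise both top costs by a still smaller amount. This changes no truth value in $U+b+b'$. So we may assume that the top costs are positive and that no literal of $b$ or $b'$ equals $s$.

Let $b_\lambda=(1-\lambda)b+\lambda b'$ for $0\le\lambda\le1$. Each literal equals $s$ for at most one $\lambda$. By assumption, existential literals cross $s$ upward and universal literals cross it downward. Let $\mu$ be a crossing point and let $\eta>0$ be small. Then $b_{\mu-\eta}$ has the same true literals as $b_\mu$ with its top cost raised by $\eta$. Likewise, $b_{\mu+\eta}$ has the same true literals as $b_\mu$ with its top cost lowered by $\eta$. By Step~1, $b_{\mu-\eta}\sqsubseteq_sb_{\mu+\eta}$. Truth values are constant between the finitely many crossing points, so transitivity gives $b\sqsubseteq_sb'$.

\emph{Step 3: assertion 1.} Write $\Cr=\Cr(d,K)$. Let $K'$ be the closure under negation of
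\[ K\cup\Cr\cup\{2u-k\mid u\in\Cr,\ k\in K\}. \]
Let $s_0$ be the largest element of $\Cr$ strictly below $s$, or $-\infty$ if there is none. Take a sequence of $K'$-moves
\[ (Y,s+c)=(X_0,t_0),\ (X_1,t_1),\ \dots,\ (X_m,t_m)=(Y',s+c'). \]
All $t_i$ exceed $s_0$. Indeed, if $s_0$ is finite, it is a constant $K'$-literal that is false in the last position, and hence in all earlier ones. Choose $s'$ with $s_0<s'<\min\{s,t_0,\dots,t_m\}$, so close to $s_0$ that for all $i$ and all $K$-literals $L$ of $X_i$,
\[ L+t_i\ge2s'\quad\text{iff}\quad L+t_i>2s_0. \]
Consider the branches $b_i=(r,t_i-s',X_i)$ at threshold $s'$.
\begin{itemize}
\item The existential literal $L-(t_i-s')$ is true iff $L$ is true in $(X_i,t_i)$.
\item The universal literal $L+(t_i-s')$ is true iff $L+t_i>2s_0$. For finite $s_0$, this means that the $K'$-literal $2s_0-L$ is \emph{false} in $(X_i,t_i)$. For $s_0=-\infty$, it always holds.
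\end{itemize}
Hence $b_i\sqsubseteq_{s'}b_{i+1}$, by Step~2 for a monotone move and by Step~1 for a copy move.

Since $[s',s)\cap\Cr=\emptyset$, Lemma~\ref{lem:crit} gives a position $(\bar S+\bar z+\bar z',s')$ with the same shape and true $K$-literals as $(S+z+z',s)$. Let $L$ be a $K$-literal of $Y'=X_m$. The corresponding existential literal of $\bar z'$ is true iff $L\ge t_m$, exactly as in $b_m$. The corresponding universal literal of $\bar z'$ is true iff $L+t_m\ge2s$, and then it is also true in $b_m$. By Step~2, $b_m\sqsubseteq_{s'}\bar z'$, and therefore $b_0\sqsubseteq_{s'}\bar z'$. The same computation for $Y=X_0$ shows that every literal true in $\bar z$ is true in $b_0$. Altogether,
\[ (S+z+z',s)\approx_K(\bar S+\bar z+\bar z',s')\preceq_K(\bar S+b_0+\bar z',s')\approx_K(\bar S+\bar z',s')\approx_K(S+z',s). \]

\emph{Step 4: assertion 2.} For all sufficiently small $\eta>0$, a literal $L$ is true in $(X,u)$ iff $-L$ is false in $(X,\eta-u)$. Reversing a finite sequence of moves thus shows that
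\[ (X,u)\preceq_K(X',u')\quad\text{implies}\quad(X',\eta-u')\preceq_K(X,\eta-u)\quad\text{for all small $\eta>0$,} \]
and likewise for $K'$. So the hypothesis of assertion~2 gives $(Y',\eta-s+c')\preceq_{K'}(Y,\eta-s+c)$. Take $\eta$ so small that, in addition, lowering $s$ by at most $\eta$ changes no truth value in $S+z+z'$. Assertion~1 gives $(S+z+z',\eta-s)\preceq_K(S+z,\eta-s)$. Reversing again with a small $\eta'\in(0,\eta)$, we get
\[ (S+z,s)\approx_K(S+z,s-\eta+\eta')\preceq_K(S+z+z',s-\eta+\eta')\approx_K(S+z+z',s).\qedhere \]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:tame}}]
\emph{Step 1: two consequences of invariance.} For a vector $\delta$ indexed by the parameters of a shape, put
\[ \|\delta\|=\max_v\Bigl(\sum_{e\text{ on the path to }v}|\delta_e|+\max_A|\delta_{A(v)}|\Bigr), \]
where infinite attributes contribute $0$. Let $S,T$ have the same shape, and let $n(v)$ be the norm of the difference of their subtrees at $v$. Then $n(v)$ bounds the differences of the attributes at $v$. For an edge from $v$ to $w$ with costs $c$ and $c'$, we have $n(v)\ge|c-c'|+n(w)$. Therefore $Z(v,v)=h(-n(v))$, with $Z=0$ elsewhere, is a fuzzy bisimulation. So on each shape, either $F$ is constantly $-\infty$, or it is finite and
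\begin{equation}\label{eq:lip}
|F(S)-F(T)|\le\|S-T\|.
\end{equation}

Next, suppose that some node has two branches $(r,c,Y)$ and $(r,c',Y')$ of the same shape with $c'\ge c+\|Y-Y'\|$. We say that the second is \emph{absorbed}. Deleting it does not change $F$. To see this, relate each remaining node to itself with degree $1$, and relate the nodes of $Y'$ to those of $Y$ as above. This is a fuzzy bisimulation. In particular, copy operations do not change $F$.

\emph{Step 2: finitely many affine pieces.} Let $N$ be the number of occurrences of atoms in $\varphi$, including constants. Let $K$ consist of all sums of at most $N$ numbers among $\pm1$ and the finite values $\pm g(p)$, where $p$ is a constant of $\varphi$. A \emph{form} is a function $L+k$, where $k\in K$ and $L$ is linear in the parameters, with integer coefficients whose absolute values sum to at most $N$.

In additive coordinates, $\otimes$ and $\Rightarrow$ are truncated addition and subtraction. The lattice connectives and the quantifiers over a finite domain select one of their arguments. By induction on $\varphi$, every finite value of $F$ is thus the value of a form.

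Fix a shape on which $F$ is finite. Call a tree \emph{generic} if it is an interior point and distinct forms have distinct values at it. Generic trees are dense. By continuity, $F$ agrees with a single form $L+k$ near a generic tree $T$. It suffices to show that this form is a literal. The conclusion then extends to all trees of the shape, by density and because there are finitely many literals.

\emph{Step 3: the form lies on one path.} By~\eqref{eq:lip}, $|L(\delta)|\le\|\delta\|$ for all $\delta$. So all coefficients lie in $\{-1,0,1\}$. Call two parameters \emph{independent} if they are two attributes, or the costs of two edges not on a common path from the root, or an attribute at $v$ and the cost of an edge not on the path to $v$. A vector with entries $\pm1$ at two independent parameters, and $0$ elsewhere, has norm $1$. Hence $L$ does not involve two independent parameters. It remains to show that, if $L$ involves a parameter, then it involves every edge above that parameter.

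\emph{Step 4: no edge is skipped.} Suppose that the edge $e$ has coefficient $0$, while some parameter $p$ of the subtree below $e$ has coefficient $\varepsilon\ne0$. Let $T^{(2)}$ arise from $T$ by duplicating $e$ together with its subtree. Then $F(T^{(2)})=F(T)$. For $i=1,2$, let $e_i$ and $p_i$ be the copies of $e$ and $p$, and let $L_i$ be $L$ read in the $i$-th copy.

Take a small open ball $B$ around $T^{(2)}$, on which $F$ can agree only with forms whose value at $T^{(2)}$ is $F(T)$. Consider the form of $F$ at a generic point of $B$. Identifying the two copies turns it into a form with value $F(T)$ at $T$, which is $L+k$ since $T$ is generic. By Step~3 it involves only one copy. So it is $L_1+k$ or $L_2+k$. By density, $F$ equals one of these two at every point of $B$. By continuity, it equals the same one throughout the convex set $B\cap\{L_1>L_2\}$.

Now add $\varepsilon\eta$ to $p_1$ in $T^{(2)}$, for a small $\eta>0$, so that $L_1=L_2+\eta$. If we also raise the cost of $e_1$ by $\eta$, then the first copy is absorbed, and $F=F(T)=L_2+k$. If instead we raise the cost of $e_2$ by $\eta$, then the second copy is absorbed, and $F=F(T)+\eta=L_1+k$. Neither cost occurs in $L_1$ or $L_2$, so both trees lie in $B\cap\{L_1>L_2\}$. This contradiction shows that $L+k$ is a $K$-literal.
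\end{proof}

\end{document}
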